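\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\aX}{\mathsf{X}}
\newcommand{\aT}{\mathsf{T}}
\newcommand{\aR}{\mathsf{R}_\gamma}
\newcommand{\aS}{\mathsf{S}_q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}[1]{\langle #1\rangle}

\title{Fej\'er's theorem for Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_nf$ be the polynomial which interpolates a function $f$ at the $n$th row of a triangular array of nodes in $[-1,1]$. For every array, $(L_nf)$ diverges almost everywhere for some continuous $f$, and for the Chebyshev array the same is true of the arithmetic means. We show that the latter phenomenon is not universal: there is an explicit array such that
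$$
\frac{L_1f+\cdots+L_mf}{m}\longrightarrow f \quad\text{uniformly}
$$
for every continuous $f$. It suffices to round the Chebyshev angles to a grid of mesh about $n^{-\gamma}$, with $1<\gamma<2$, and the exponent $2$ is sharp. A second explicit array gives uniform strong summability, hence statistical convergence at every point. As consequences, we determine the nonnegative regular matrices with unimodal rows, and the strong means, which sum some Lagrange interpolation process.
\end{abstract}

\maketitle

\section{Introduction}

A sequence is \emph{Ces\`aro summable} if its arithmetic means converge. The Fourier series of a continuous function may diverge, but Fej\'er proved that it is always Ces\`aro summable, and Hardy and Littlewood showed that this does not rely on cancellation between the errors; see \cite[Chapters III and XIII]{Zygmund}.

\begin{thm}\label{thm:classical}
Let $s_nf$ be the $n$th Fourier partial sum of a continuous $2\pi$-periodic function $f$. Then, uniformly as $m\to\infty$\textup{:}
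\begin{enumerate}[label={\rm(\roman*)}]
\item $\frac1m\sum_{n=1}^m s_nf\to f$\textup{;}
\item $\frac1m\sum_{n=1}^m |s_nf-f|^p\to 0$ for every $p>0$\textup{.}
\end{enumerate}
\end{thm}

Now replace $s_nf$ by the Lagrange polynomial $L_nf$ built on the $n$th row of an array of nodes in $[-1,1]$. Here the classical results are negative. First, Faber \cite{Faber} proved that the norm of $L_n$ is at least $c\log n$ for every array, with an absolute $c>0$, so that no array gives uniform convergence for all continuous $f$. The sharp bound $\frac2\pi\log n-O(1)$ is due to Erd\H{o}s \cite{Erdos61}, and Tao \cite{Tao} has recently obtained it on every subinterval. Second, Gr\"unwald \cite{Grunwald} and Marcinkiewicz \cite{MarcDiv} found continuous functions whose interpolants at the Chebyshev nodes diverge everywhere, and Erd\H{o}s and V\'ertesi \cite{EV} obtained divergence almost everywhere for an arbitrary array. Third, at the Chebyshev nodes even the arithmetic means may diverge. This goes back to Marcinkiewicz \cite{MarcRem} and to Erd\H{o}s and Gr\"unwald \cite{EG}, cf.\ also \cite{Erdos41}. The proof in \cite{EG} contains an oversight, and Erd\H{o}s and Hal\'asz \cite{EH} later established the following result.

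\begin{thm}\label{thm:EH}
Let $(\lambda_m)$ be a positive sequence tending to $0$. Then there is a continuous $f$ such that, at the Chebyshev nodes and for almost every $x\in[-1,1]$,
$$
\Bigl|\frac1m\sum_{n=1}^mL_nf(x)\Bigr|\ge\lambda_m\log\log m\quad\text{for infinitely many }m.
$$
\end{thm}

Thus the first two obstructions occur for every array, while the third one was proved for special nodes. This leaves the following problem.

\begin{question}\label{question}
Does the analogue of Theorem \ref{thm:classical} fail for every array of nodes?
\end{question}

We cannot attribute the question to a particular author, and we know of no earlier answer to it. It should not be confused with the classical positive results on means of the partial sums of \emph{one} interpolation polynomial \cite[Chapter X]{Zygmund}: those partial sums do not interpolate.

We answer Question \ref{question} in the negative, for both parts of Theorem \ref{thm:classical} and with explicit arrays; see Theorems \ref{thm:fejer} and \ref{thm:strong}. Both arrays are small perturbations of the Chebyshev one, and Theorem \ref{thm:sharp} shows that the sizes of the perturbations are essentially optimal. Corollaries \ref{cor:matrix} and \ref{cor:phi} show that, within two natural classes of summability methods, no other array does better.

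The idea is the following. Large operators $L_n$ can have a bounded average only if different rows share nodes, so that their coefficients can cancel. We force this by moving all the nodes with $N\le n<2N$ to a common grid. The grid is so fine that each single operator behaves as before. However, $f$ may now be replaced by a step function which is the same for all these $n$, and sums over $n$ can then be estimated by Fourier analysis and by counting fractions. These estimates occupy Section \ref{sec:key}, and the results of Section \ref{sec:results} are deduced from them in Section \ref{sec:proofs}.

\section{Notations and Main Results}\label{sec:results}

Functions are complex valued, $\|\cdot\|$ is the supremum norm, and $\mathcal C$ is the Banach space of continuous functions on $[-1,1]$. For a bounded $f$ on $[-1,1]$, let $E_n(f)$ be its distance from the polynomials of degree less than $n$.

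An \emph{array} $\aX$ is a family of nodes $x_{n,k}=\cos\theta_{n,k}$, where $n\ge1$ and $0\le\theta_{n,1}<\cdots<\theta_{n,n}\le\pi$. We write $L_nf$, or $L_n^{\aX}f$, for the polynomial of degree less than $n$ which agrees with $f$ at $x_{n,1},\ldots,x_{n,n}$. The \emph{Lebesgue constant} $\Lambda_n(\aX)$ is the norm of $L_n$ on $\mathcal C$. The Chebyshev array $\aT$ has angles $\tau_{n,k}:=(2k-1)\pi/(2n)$, and we set
$$
\Delta_n(\aX):=\max\nolimits_k|\theta_{n,k}-\tau_{n,k}|.
$$

The letter $N$ always denotes one of $1,2,4,8,\ldots$, and $B_N:=\{N,\ldots,2N-1\}$. The integer and fractional parts of $y$ are $\lfloor y\rfloor$ and $\{y\}$. For a nonempty finite set $S$ of positive integers, put
$$
\mu(S):=|S|\Bigl(1+\log\frac{\max S}{|S|}\Bigr),
$$
and let $\mu(\emptyset):=0$. Since $y\mapsto y(1+\log(b/y))$ increases on $(0,b]$, the function $\mu$ is monotone under inclusion, and $|S|\le\mu(S)\le\max S$.

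\begin{defi}\label{def:arrays}
Given phases $\varphi_n\in[\pi/2,3\pi/4]$ and meshes $h_N>0$, set
$$
t_{n,k}:=\tau_{n,k}+(-1)^{k-1}\,\frac{\varphi_n-\pi/2}{n}
\quad\text{and}\quad
\theta_{n,k}:=h_N\Bigl\lfloor\frac{t_{n,k}}{h_N}\Bigr\rfloor
\qquad(n\in B_N,\ 1\le k\le n).
$$
\begin{enumerate}[label={\rm(\roman*)}]
\item For $1<\gamma<2$, the \emph{rounded array} $\aR$ is given by $\varphi_n:=\pi/2$ and $h_N:=N^{-\gamma}$.
\item For an integer $q\ge8$, the \emph{shifted array} $\aS$ is given by
$$
\varphi_n:=\frac\pi2+\frac{2\pi}{q}\{n^2\sqrt2\}\quad\text{and}\quad h_N:=\frac{N^{-17/16}}{q}.
$$
\end{enumerate}
\end{defi}

In both cases $t_{n,k}\in(0,\pi)$ and $t_{n,k+1}-t_{n,k}>h_N$, so these are indeed arrays.

\subsection{Ordinary means}

Our first result contains the analogue of Fej\'er's theorem.

\begin{thm}\label{thm:fejer}
Fix $1<\gamma<2$ and interpolate on $\aR$. Then $\Lambda_n(\aR)=\Lambda_n(\aT)+o(1)$. Moreover, there is a constant $C=C(\gamma)$ such that
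\begin{equation}\label{eq:fejer}
\Bigl\|\sum_{n\in J}(L_nf-f)\Bigr\|\le C\mu(J)E_{\min J}(f)
\end{equation}
for every bounded $f$ and every nonempty finite interval $J$ of positive integers.

In particular, $\frac1m\sum_{n=1}^mL_nf\to f$ uniformly for every $f\in\mathcal C$.
\end{thm}

Hence the Lebesgue constants of $\aR$ are $\frac2\pi\log n+O(1)$, which is optimal up to a bounded term. Note also that, by \eqref{eq:fejer}, the average of $L_mf,\ldots,L_{2m}f$ approximates $f$ with error $O(E_m(f))$.

\subsection{Strong means}

Recall that $(y_n)$ \emph{converges statistically} to $y$ if $\{n:|y_n-y|>\varepsilon\}$ has asymptotic density zero for all $\varepsilon>0$. It is \emph{statistically bounded} if $\{n:|y_n|>c\}$ has density zero for some $c$.

\begin{thm}\label{thm:strong}
Fix an integer $q\ge8$ and interpolate on $\aS$. Then
$$
\Delta_n(\aS)\le\frac9{qn}\quad\text{and}\quad
\Lambda_n(\aS)\le\frac{1+\sin(2\pi/q)}{\cos(2\pi/q)}\cdot\frac2\pi\log n+O(1).
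$$
Moreover, there is a constant $C=C(q)$ such that
\begin{equation}\label{eq:strong}
\Bigl\|\sum_{n\in S}|L_nf-f|\Bigr\|\le C\mu(S)E_{\min S}(f)
\end{equation}
for every bounded $f$ and every nonempty finite set $S$ of positive integers.

In particular, for every $f\in\mathcal C$ we have $\frac1m\sum_{n=1}^m|L_nf-f|\to0$ uniformly, and $(L_nf(x))$ converges statistically to $f(x)$ at every $x\in[-1,1]$.
\end{thm}

Inequality \eqref{eq:strong} is modeled on an inequality of Totik \cite{Totik} for Fourier series. It shows that, for the array $\aS$, the divergence guaranteed by the Erd\H{o}s--V\'ertesi theorem is confined at each point to a set of degrees of density zero. Both theorems have a local form, which does not even require measurability.

\begin{cor}\label{cor:local}
Let $f$ be bounded on $[-1,1]$ and continuous at $x$. Then $\frac1m\sum_{n=1}^mL_nf(x)\to f(x)$ for the array $\aR$, and $\frac1m\sum_{n=1}^m|L_nf(x)-f(x)|\to0$ for the array $\aS$.
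\end{cor}

Observe that $\Delta_n(\aR)=O(n^{-\gamma})$, where $\gamma$ can be arbitrarily close to $2$, and that $\sup_nn\Delta_n(\aS)$ can be made arbitrarily small. Neither scale can be improved.

\begin{thm}\label{thm:sharp}
Let $\aX$ be an array.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\Delta_n(\aX)=O(n^{-\gamma})$ for some $\gamma>2$, then $\sup_m\|\frac1m\sum_{n=1}^mL_nf\|=\infty$ for some $f\in\mathcal C$.
\item If $\Delta_n(\aX)=o(1/n)$, then $(L_nf(1))$ is not statistically bounded for a comeager set of $f\in\mathcal C$.
\end{enumerate}
\end{thm}

In particular, $\aR$ satisfies the analogue of the first part of Theorem \ref{thm:classical}, but not of the second.

\subsection{Other summability methods}

Let $A=(a_{m,n})$ be a nonnegative regular matrix: its row sums are finite and tend to $1$, and each column tends to $0$. We say that $A$ \emph{sums} an array if, for each $f\in\mathcal C$, the series $\sum_na_{m,n}(L_nf-f)$ converge in $\mathcal C$ and their sums tend to $0$ in $\mathcal C$ as $m\to\infty$. If this holds with $|L_nf-f|$ in place of $L_nf-f$, then $A$ \emph{strongly sums} the array. A row is \emph{unimodal} if it is nondecreasing up to some index and nonincreasing from there on.

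\begin{cor}\label{cor:matrix}
Let $A$ be a nonnegative regular matrix with unimodal rows, and fix $\gamma$ and $q$ as above. Then the following are equivalent\textup{:}
\begin{enumerate}[label={\rm(\textsc{A}\arabic*)}]
\item\label{A1} $A$ sums some array\textup{;}
\item\label{A2} $A$ sums $\aR$\textup{;}
\item\label{A3} $A$ strongly sums $\aS$\textup{;}
\item\label{A4} $\displaystyle\sup_{m,\nu}\sum_na_{m,n}\log^+\frac{\nu}{1+|n-\nu|}<\infty$, where $\nu$ runs over the positive integers\textup{.}
\end{enumerate}
\end{cor}

\begin{rmk}
Conditions of the type \ref{A4} were found for Fourier series by Hille and Tamarkin \cite{HT} and by Nikol'ski\u{\i} \cite{Nik}. The Ces\`aro methods of all positive orders and Abel's method satisfy \ref{A4}. The methods of Euler and Borel do not, since their rows put half of their mass within $O(\sqrt\nu)$ of a large index $\nu$. Hence they sum no array.
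\end{rmk}

For strong means we find the same exponential threshold that Totik \cite{Totik} obtained for Fourier series.

\begin{cor}\label{cor:phi}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(t)\to0$ as $t\to0^+$, and fix $q\ge 8$. Then the following are equivalent\textup{:}
\begin{enumerate}[label={\rm(\textsc{P}\arabic*)}]
\item\label{P1} for some array, $\frac1m\sum_{n=1}^m\Phi(|L_nf-f|)\to0$ uniformly for all $f\in\mathcal C$\textup{;}
\item\label{P2} the array $\aS$ has this property\textup{;}
\item\label{P3} there is $c>0$ such that $\Phi(t)\le e^{ct}$ for all large $t$\textup{.}
\end{enumerate}
\end{cor}

\section{Preliminaries}\label{sec:prelim}

We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$. In this section and the next, the constant $C$ depends at most on $\gamma$ or $q$. We denote by $\dd y$ the distance from $y$ to $2\pi\Z$, and put $\widehat g(\xi):=\int_\R g(t)e^{-i\xi t}\,dt$.

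Given $\varphi_n\in[\pi/2,3\pi/4]$, define
$$
Z_n:=\{t\in\R:\cos nt=\cos\varphi_n\}=\Bigl\{\frac{\pm\varphi_n+2\pi j}{n}:j\in\Z\Bigr\}.
$$
The points of $Z_n$ in $[0,\pi]$ are exactly $t_{n,1},\ldots,t_{n,n}$. For $t\in Z_n$, let $\sigma_n(t):=\sin nt/\sin\varphi_n$, which is the sign $\pm1$ in the formula above. For a function $g$ with bounded support, set
$$
D_n(g):=\sum_{t\in Z_n}\sigma_n(t)g(t).
$$
If $R\ge1$, $n\le3N$, and $|g|\le1$ vanishes outside an interval of length $2R/N$, then clearly
\begin{equation}\label{eq:trivial}
D_n(g)\ll R.
\end{equation}
Lastly, if $F$ is even and $2\pi$-periodic, let $M_nF$ be the cosine polynomial of degree less than $n$ which agrees with $F$ on $Z_n$. Let $\|M_n\|$ be the corresponding Lebesgue constant.

\begin{lem}\label{lem:formula}
For every $\theta\in\R$,
\begin{equation}\label{eq:formula}
M_nF(\theta)=\sum_{t\in Z_n\cap(\theta-\pi,\theta+\pi]}F(t)\,\sigma_n(t)\,\frac{\cos n\theta-\cos\varphi_n}{2n\sin\varphi_n}\cot\frac{t-\theta}2,
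\end{equation}
where a term with $t=\theta$ is read as $F(\theta)$. Each coefficient of $F(t)$ has modulus at most $\sqrt2$, and
$$
\|M_n\|\le\frac{1+|\cos\varphi_n|}{\sin\varphi_n}\cdot\frac2\pi\log n+O(1).
$$
\end{lem}

\begin{proof}
The points $\cos t_{n,k}$ are the zeros of $T_n-\cos\varphi_n$, where $T_n$ is the Chebyshev polynomial. Hence the fundamental polynomial of $t=t_{n,k}$ is
$$
\frac{\cos n\theta-\cos\varphi_n}{n\sin nt}\cdot\frac{\sin t}{\cos\theta-\cos t}
=\frac{\cos n\theta-\cos\varphi_n}{2n\sin nt}\Bigl(\cot\frac{t-\theta}2+\cot\frac{t+\theta}2\Bigr).
$$
The two summands are the coefficients in \eqref{eq:formula} of the points congruent to $t$ and $-t$ modulo $2\pi$. This proves \eqref{eq:formula}.

We have $|\cos n\theta-\cos nt|\le n|t-\theta|$, and $|\cot(v/2)|\le2/|v|$ for $0<|v|\le\pi$. So each coefficient is at most $1/\sin\varphi_n\le\sqrt2$ in modulus. Finally, $Z_n$ consists of two progressions with difference $2\pi/n$. In each of them and on each side of $\theta$, the $(j+1)$st point has a coefficient of modulus at most $(1+|\cos\varphi_n|)/(2\pi j\sin\varphi_n)$, where $1\le j\le n$. Summing these bounds gives the last claim.
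\end{proof}

The next lemma is a standard use of Bernstein's inequality; see \cite{PV,Wu} for related stability results.

\begin{lem}\label{lem:perturb}
Suppose that $|\theta_k-t_{n,k}|\le h$ for $1\le k\le n$, where $nh\|M_n\|\le1/2$. Let $P,P_0$ be cosine polynomials of degree less than $n$ with $P(\theta_k)=P_0(t_{n,k})$ and $|P(\theta_k)|\le1$ for all $k$. Then
$$
\|P-P_0\|\le2nh\|M_n\|^2.
$$
In particular, the Lebesgue constant of the nodes $\cos\theta_k$ differs from $\|M_n\|$ by at most $2nh\|M_n\|^2$.
\end{lem}

\begin{proof}
By Bernstein's inequality, $|(P-P_0)(t_{n,k})|=|P(t_{n,k})-P(\theta_k)|\le nh\|P\|$. Hence $\|P-P_0\|\le nh\|M_n\|\|P\|\le\|P\|/2$. It follows that $\|P\|\le2\|P_0\|\le2\|M_n\|$, and we insert this in the previous inequality.
\end{proof}

Call $F:\R\to\C$ an \emph{$h$-step function} if $|F|\le1$ and $F$ is locally constant outside a set which has at most four points in each closed interval of length $h$.

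\begin{lem}\label{lem:reduction}
Interpolate on $\aR$ or on $\aS$. Let $f$ be a function on $[-1,1]$ with $\|f\|\le1$, and let $F_N$ be the $2\pi$-periodic function given by
$$
F_N(t):=f\bigl(\cos(h_N\lfloor|t|/h_N\rfloor)\bigr)\qquad(|t|\le\pi).
$$
Then $F_N$ is an $h_N$-step function. For all $n\in B_N$ and $\theta\in\R$,
\begin{equation}\label{eq:reduction}
L_nf(\cos\theta)=O(1)+\frac{\cos n\theta-\cos\varphi_n}{\sin\varphi_n}\cdot\frac Nn\int_1^{\pi N}\bigl(D_n(F_N\one_{I_R^+})-D_n(F_N\one_{I_R^-})\bigr)\rho_N(R)\,dR,
\end{equation}
where $I_R^\pm:=\{t:1/N<\pm(t-\theta)\le R/N\}$ and $\rho_N(R):=(2N\sin\frac R{2N})^{-2}\ll R^{-2}$.

If $F_N$ vanishes on $[\theta-1/N,\theta+1/N]$, the term $O(1)$ can be replaced by $O(Nh_N\log^2(2N))$.
\end{lem}

\begin{proof}
The function $F_N$ is locally constant outside $\{\pm jh_N:0\le jh_N\le\pi\}+2\pi\Z$. A closed interval of length $h_N\le1$ meets at most two intervals $[r\pi,(r+1)\pi]$, and contains at most two such points in each. This gives the first claim.

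Next, $F_N(t_{n,k})=f(\cos\theta_{n,k})$ for all $n\in B_N$ and all $k$. By Lemmas \ref{lem:formula} and \ref{lem:perturb},
$$
L_nf(\cos\theta)=M_nF_N(\theta)+O(Nh_N\log^2(2N)).
$$
Here the error tends to $0$, and the finitely many $n$ to which Lemma \ref{lem:perturb} does not apply only affect the constant. In \eqref{eq:formula}, the terms with $|t-\theta|\le1/N$ contribute $O(1)$, and they vanish in the last case of the statement. In the other terms, write
$$
\cot\frac{|t-\theta|}2=\int_{|t-\theta|}^\pi\frac{du}{2\sin^2(u/2)},
$$
interchange sum and integral, and substitute $u=R/N$.
\end{proof}

We will also use a truncated form of Poisson summation.

\begin{lem}\label{lem:poisson}
Let $g:\R\to\C$ have bounded support, with $|g|\le1$, and be locally constant outside a finite set $V$. Let $H\ge2$ and $\omega(y):=\min\{1,1/(H\dd y)\}$. Then
\begin{equation}\label{eq:poisson}
D_n(g)=\frac n{2\pi}\sum_{0<|l|\le H}(e^{il\varphi_n}-e^{-il\varphi_n})\,\widehat g(ln)+O\Bigl(\sum_{v\in V}\sum_\pm\omega(nv\pm\varphi_n)\Bigr).
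\end{equation}
\end{lem}

\begin{proof}
The value of $g$ at $v\in V$ affects $D_n(g)$ only if $v\in Z_n$, in which case one of the terms $\omega(nv\pm\varphi_n)$ equals $1$. So we may assume that $g=\sum_vc_v\one_{(v,\infty)}$, with $|c_v|\le2$ and $\sum_vc_v=0$. Then $\widehat g(0)=-\sum_vc_vv$, and $\widehat g(\xi)=\sum_vc_ve^{-i\xi v}/(i\xi)$ for $\xi\ne0$. With $\psi(y):=\{y/2\pi\}-1/2$, we have for every real $\varphi$
$$
\sum_{j\in\Z}g\Bigl(\frac{\varphi+2\pi j}n\Bigr)=-\sum_vc_v\Bigl\lfloor\frac{nv-\varphi}{2\pi}\Bigr\rfloor=\frac n{2\pi}\widehat g(0)+\sum_vc_v\psi(nv-\varphi).
$$
Insert the classical expansion $\psi(y)=\sum_{0<|l|\le H}e^{-ily}/(2\pi il)+O(\omega(y))$, see \cite[Appendix D]{MV}, and subtract the cases $\varphi=\varphi_n$ and $\varphi=-\varphi_n$.
\end{proof}

\section{Key tools}\label{sec:key}

The bound \eqref{eq:trivial} makes the integral in \eqref{eq:reduction} of order $\log N$. In this section we save a power of $R$ on average over $n$. We start with the rounded array. Since distinct fractions with denominators at most $\beta$ differ by at least $\beta^{-2}$,
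\begin{equation}\label{eq:farey}
\text{an interval of length $\lambda$ contains at most $1+\beta^2\lambda$ such fractions.}
\end{equation}

\begin{thm}\label{thm:keyR}
Let $1<\gamma<2$, $\delta:=(2-\gamma)/8$, and $\varphi_n=\pi/2$ for all $n$. Let $F$ be an $N^{-\gamma}$-step function, $\theta\in\R$, and $1\le R\le\pi N$. Then
$$
\sum_{n\in J}\cos(n\theta)\,D_n(F\one_I)\ll NR^{1-\delta}
$$
for every interval $I\subseteq I_0:=[\theta-R/N,\theta+R/N]$ and every interval of integers $J\subseteq B_N$.
\end{thm}

\begin{proof}
By \eqref{eq:trivial}, we may assume that $N$ is large. It is enough to prove the bound with $e^{in\theta}$ in place of $\cos n\theta$, since conjugation and the bound for $\overline F$ then give the one for $e^{-in\theta}$. Set
$$
K:=N^{\gamma-1}=N^{1-8\delta}\quad\text{and}\quad H:=N^{1-4\delta}.
$$
As $R\le\pi N$, we have
\begin{equation}\label{eq:parameters}
\frac KH\log N=\frac HN\log N=N^{-4\delta}\log N\ll R^{-2\delta}.
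\end{equation}

\medskip
\textsc{Step 1: removing small denominators.} Let $U$ be the union of the closed intervals of radius $1/N$ centered at the points $2\pi a/b$, with $a\in\Z$ and $1\le b\le N^{1/4}$. By \eqref{eq:farey}, the number of these intervals which meet $I_0$ is $\ll1+RN^{-1/2}\ll R^{1/2}$. Put $G:=I\setminus U$ and $g:=F\one_G$. Then
\begin{equation}\label{eq:step1}
\sum_{n\in J}|D_n(F\one_I)-D_n(g)|\ll NR^{1/2}.
\end{equation}
The centers above are $2\pi N^{-1/2}$-separated. So $g$ is locally constant outside a set $V\subseteq I_0$ which has $O(1)$ points in each interval of length $1/(NK)$. In particular, $|V|\ll RK$.

\medskip
\textsc{Step 2: smoothing in $n$.} Let $P:=\lceil NR^{-\delta}\rceil$ and $w(n):=\frac1P\sum_{p=0}^{P-1}\one_J(n-p)$. Then $0\le w\le1$, the support of $w$ lies in $[N,3N)$, and $w$ differs from $\one_J$ at no more than $2P$ integers. By \eqref{eq:trivial},
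\begin{equation}\label{eq:step2}
\sum_{n\in J}e^{in\theta}D_n(g)=\sum_nw(n)e^{in\theta}D_n(g)+O(NR^{1-\delta}).
\end{equation}
Define
$$
W(y):=\sum_nnw(n)e^{iny}=\frac1P\sum_{m\in J}\sum_{p=0}^{P-1}(m+p)e^{imy}e^{ipy}.
$$
Over any interval of integers in $[0,2N]$ we have $\sum e^{imy}\ll1/\dd y$ and, by partial summation, $\sum me^{imy}\ll N/\dd y$. Hence $W(y)\ll N/(P\dd y^2)\le R^\delta/\dd y^2$. Since also $W(y)\ll N^2$,
\begin{equation}\label{eq:W}
W(y)\ll N^2R^\delta\min\{1,(N\dd y)^{-2}\}=2N^2R^\delta\int_1^\infty\one_{\{\dd y\le s/N\}}\,\frac{ds}{s^3}.
\end{equation}
By Lemma \ref{lem:poisson}, the sum on the right of \eqref{eq:step2} is $\ll\Sigma_1+\Sigma_2$, where
$$
\Sigma_1:=\sum_{0<|l|\le H}\int_G|W(\theta-lt)|\,dt
\quad\text{and}\quad
\Sigma_2:=\sum_{N\le n<3N}\sum_{v\in V}\sum_\pm\omega(nv\pm\pi/2).
$$

\medskip
\textsc{Step 3: the sum $\Sigma_1$.} For $s\ge1$, let
$$
\Gamma(s):=\sum_{0<|l|\le H}\operatorname{meas}\{t\in G:\dd{\theta-lt}\le s/N\}.
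$$
We claim that
\begin{equation}\label{eq:Gamma}
\Gamma(s)\ll\frac sN\Bigl(\log(R+s)+\frac{RH}N\log N\Bigr).
\end{equation}
The set $\{t:\dd{\theta-lt}\le s/N\}$ is the union over $j\in\Z$ of the intervals
$$
I_{l,j}:=\{t:|lt-\theta-2\pi j|\le s/N\},
$$
which have length $2s/(N|l|)$. It has period $2\pi/|l|$, so it meets $I_0$ in measure $\ll\frac sN(\frac1{|l|}+\frac RN)$. Thus the indices with $|l-1|\le R+s$ contribute an amount allowed by \eqref{eq:Gamma}.

Suppose now that $|l-1|>R+s$ and that some $t\in G$ lies in $I_{l,j}$. Then
$$
|(l-1)t-2\pi j|\le|lt-\theta-2\pi j|+|\theta-t|\le\frac{s+R}N,
$$
so that $|t-2\pi j/(l-1)|<1/N$. Write $j/(l-1)=a/b$ in lowest terms, with $b\ge1$. Then $2\pi a/b$ is within $1/N$ of $I_0$ and, since $t\notin U$, we have $N^{1/4}<b\le H+1$.

A given $a/b$ arises only from the pairs $(l,j)=(1+rb,ra)$ with $0<|r|\le H+1$. The corresponding intervals have total length $\ll s\log N/(Nb)$. By \eqref{eq:farey}, there are $\ll1+\beta^2R/N$ relevant fractions with $\beta\le b<2\beta$. Summing over $\beta=N^{1/4},2N^{1/4},4N^{1/4},\ldots$ up to $H+1$, we see that these indices $l$ contribute
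$$
\ll\frac{s\log N}N\Bigl(N^{-1/4}+\frac{RH}N\Bigr).
$$
This proves \eqref{eq:Gamma}. By \eqref{eq:W} and \eqref{eq:parameters}, it follows that
\begin{equation}\label{eq:step3}
\Sigma_1\ll N^2R^\delta\int_1^\infty\Gamma(s)\frac{ds}{s^3}\ll NR^\delta\bigl(\log(2R)+R^{1-2\delta}\bigr)\ll NR^{1-\delta}.
\end{equation}

\medskip
\textsc{Step 4: the sum $\Sigma_2$.} Let $\kappa(u):=\min\{1,1/(HN|u|)\}$ for $|u|\le\pi/N$, and $\kappa(u):=0$ otherwise. Put $\Omega(t):=\sum_{v\in V}\kappa(t-v)$. For each $n$, $v$, and choice of sign, there is an odd integer $j$ such that
$$
\Bigl|v-\frac{\pi j}{2n}\Bigr|=\frac{\dd{nv\pm\pi/2}}n\le\frac\pi N,
$$
and the two signs give different values of $j$. Therefore
$$
\Sigma_2\le\sum_{N\le n<3N}\sum_{j\in\Z}\Omega\Bigl(\frac{\pi j}{2n}\Bigr)\ll\sum_\beta\frac N\beta\,\Omega_\beta.
$$
Here $\beta$ runs over the powers of $2$ in $[1,3N]$, and $\Omega_\beta$ is the sum of $\Omega(\pi a/(2b))$ over all reduced fractions $a/b$ with $\beta\le b<2\beta$. We used that $j/n=a/b$ forces $b$ to divide $n$.

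We bound $\Omega_\beta$ in two ways. By the spacing of $V$ and \eqref{eq:parameters}, we have $\Omega\ll1+(K/H)\log N\ll1$. Also, $\Omega$ vanishes outside an interval of length $O(R/N)$. Hence \eqref{eq:farey} gives
$$
\Omega_\beta\ll1+\beta^2R/N.
$$
On the other hand, $\kappa$ is even and nonincreasing on $[0,\infty)$, so its sum over an $\eta$-separated set is $\ll1+\eta^{-1}\int\kappa$. Since $\int\kappa\ll\log N/(HN)$ and $|V|\ll RK$,
$$
\Omega_\beta\ll RK\Bigl(1+\frac{\beta^2\log N}{HN}\Bigr).
$$
Using the first bound for $\beta\le H$ and the second one for $\beta>H$, we obtain by \eqref{eq:parameters}
\begin{equation}\label{eq:step4}
\Sigma_2\ll N+RH+\frac{NRK}H\log N\ll NR^{1-2\delta}.
\end{equation}
The theorem follows from \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step3}, and \eqref{eq:step4}.
\end{proof}

For the shifted array we need a standard case of Weyl's inequality.

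\begin{lem}\label{lem:weyl}
Let $(\varphi_n)$ be the phases of $\aS$. For every nonzero integer $m$ and every $y\in\R$,
$$
\Bigl|\sum_{n\in B_N}e^{i(mq\varphi_n+ny)}\Bigr|^2\ll|m|N\log(2N).
$$
\end{lem}

\begin{proof}
We have $e^{imq\varphi_n}=e^{imq\pi/2}e^{2\pi imn^2\sqrt2}$. Expand the square and sum the geometric progression corresponding to each difference $d$ of the indices. This bounds the left side by
$$
N+2\sum_{d=1}^{N-1}\frac\pi{\dd{4\pi md\sqrt2}}.
$$
If $k\ge1$ and $p$ is the integer nearest to $k\sqrt2$, then $|k\sqrt2-p|\ge1/(k\sqrt2+p)\ge1/(4k)$. So the points $4\pi md\sqrt2$, with $0\le d<N$, are $\pi/(4|m|N)$-separated modulo $2\pi$. As one of them is $0$, the last sum is $\ll|m|N\sum_{j\le N}1/j$.
\end{proof}

\begin{thm}\label{thm:keyS}
Let $(\varphi_n)$ and $(h_N)$ be the phases and meshes of $\aS$. Let $F$ be an $h_N$-step function, $1\le R\le\pi N$, and $I$ an interval of length at most $R/N$. Then
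$$
\sum_{n\in B_N}|D_n(F\one_I)|\ll NR^{19/20}.
$$
\end{thm}

\begin{proof}
Again we may assume that $N$ is large. Apply Lemma \ref{lem:poisson} to $g:=F\one_I$, with $H:=\lceil N^{1/8}\rceil$ and $|V|\ll RN^{1/16}$. By Lemma \ref{lem:weyl},
\begin{equation}\label{eq:weyl}
\sum_{n\in B_N}e^{i(mq\varphi_n+ny)}\ll N^{5/8}\qquad(0<|m|\le2H,\ y\in\R).
\end{equation}

\medskip
\textsc{Step 1: the error term.} Fix $v\in V$ and a sign, and let $y_n:=q(nv\pm\varphi_n)$. The Fej\'er kernel $\sum_{|m|<H}(1-|m|/H)e^{imy}$ is nonnegative, and it is $\gg H$ when $\dd y\le1/H$. Hence \eqref{eq:weyl} gives, for every $z\in\R$,
$$
|\{n\in B_N:\dd{y_n-z}\le1/H\}|\ll\frac{N+HN^{5/8}}H\ll\frac NH.
$$
Since $\omega(y)\le q\,\omega(qy)$, a covering of the circle by arcs of length $1/H$ yields
$$
\sum_{n\in B_N}\omega(nv\pm\varphi_n)\ll\frac{N\log N}H.
$$
So the error terms in \eqref{eq:poisson} have sum $\ll NRN^{-1/16}\log N$ over $n\in B_N$.

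\medskip
\textsc{Step 2: the main term.} Put $b_n(\varphi):=\sum_{0<|l|\le H}e^{il\varphi}\widehat g(ln)$. For either sign,
\begin{equation}\label{eq:square}
|b_n(\pm\varphi_n)|^2\le\sum_{r=0}^{q-1}\Bigl|b_n\Bigl(\pm\varphi_n+\frac{2\pi r}q\Bigr)\Bigr|^2
=q\sum_{\substack{0<|l|,|l'|\le H\\ l\equiv l'\ (\mathrm{mod}\ q)}}e^{\pm i(l-l')\varphi_n}\,\widehat g(ln)\overline{\widehat g(l'n)}.
\end{equation}
We sum over $n\in B_N$. By \eqref{eq:weyl}, a pair with $l\ne l'$ contributes
$$
\iint g(t)\overline{g(t')}\sum_{n\in B_N}e^{\pm i(l-l')\varphi_n-in(lt-l't')}\,dt\,dt'\ll\frac{R^2}{N^2}N^{5/8}.
$$
There are $O(N^{1/4})$ such pairs, so their total is $\ll R^2N^{-9/8}$.

For the pairs with $l=l'$ we use Gallagher's argument for the large sieve \cite{Gallagher}. Let $\Psi:=|\widehat g|^2$. This function does not change if $g$ is translated, so we may suppose here that $I\subseteq[-R/N,R/N]$. By Plancherel's theorem,
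$$
\int_\R\Psi\ll\frac RN\quad\text{and}\quad\int_\R|\Psi'|\le2\|\widehat g\|_{L^2}\|\widehat g\,'\|_{L^2}\ll\frac{R^2}{N^2}.
$$
The value $\Psi(ln)$ is at most the mean of $\Psi$ between $ln$ and $l(n+1)$, plus the integral of $|\Psi'|$ over the same interval. Therefore
$$
\sum_{0<|l|\le H}\sum_{n\in B_N}\Psi(ln)\le\sum_{0<|l|\le H}\Bigl(\frac1{|l|}\int_{N\le\xi/l\le2N}\Psi(\xi)\,d\xi+\int_\R|\Psi'|\Bigr)\ll\frac RN+\frac{HR^2}{N^2},
$$
because for each $\xi$ the sum of $1/|l|$ over $|\xi|/(2N)\le|l|\le|\xi|/N$ is $O(1)$.

We have shown that $\sum_{n\in B_N}|b_n(\pm\varphi_n)|^2\ll R/N+R^2N^{-9/8}$. By the Cauchy--Schwarz inequality,
$$
\sum_{n\in B_N}n|b_n(\pm\varphi_n)|\ll NR^{1/2}+NRN^{-1/16}.
$$
Together with Step 1 this proves the theorem, since $N^{-1/16}\log N\ll R^{-1/20}$.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:fejer} and \ref{thm:strong}]
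The claims on Lebesgue constants follow from Lemmas \ref{lem:formula} and \ref{lem:perturb}. For $n\in B_N$ we also have $\Delta_n(\aS)\le2\pi/(qn)+1/(qN)\le9/(qn)$.

We prove \eqref{eq:fejer} and \eqref{eq:strong} together. Fix $x=\cos\theta$ and $f$ with $\|f\|\le1$. For the array $\aR$, let $S$ be a finite interval of positive integers, and set
$$
Q(S):=\Bigl|\sum_{n\in S}L_nf(x)\Bigr|,\qquad\delta:=\frac{2-\gamma}8.
$$
For the array $\aS$, let $S$ be any finite set of positive integers, and set
$$
Q(S):=\sum_{n\in S}|L_nf(x)|,\qquad\delta:=\frac1{20}.
$$

Suppose first that $\emptyset\ne S\subseteq B_N$, and insert \eqref{eq:reduction} in $Q(S)$. For each $R$, the resulting sum over $n$ is $\ll|S|R$ by \eqref{eq:trivial}. It is also $\ll NR^{1-\delta}$. For $\aS$ this is Theorem \ref{thm:keyS}. For $\aR$ it follows from Theorem \ref{thm:keyR}, after the monotone factor $N/n$ is removed by partial summation. Hence
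\begin{equation}\label{eq:block}
Q(S)\ll|S|+\int_1^\infty\min\{|S|,NR^{-\delta}\}\frac{dR}R\ll|S|\Bigl(1+\log\frac N{|S|}\Bigr).
\end{equation}

For a general $S$, let $s_N:=|S\cap B_N|$. The numbers $N$ with $s_N>0$ have sum at most $2\max S$. By \eqref{eq:block} and the concavity of the logarithm,
$$
Q(S)\ll\sum_{s_N>0}s_N\Bigl(1+\log\frac N{s_N}\Bigr)\le|S|\Bigl(1+\log\frac{2\max S}{|S|}\Bigr)\ll\mu(S).
$$
As $|S|\le\mu(S)$, the left sides of \eqref{eq:fejer} and \eqref{eq:strong} are therefore $\ll\mu(S)\|f\|$ for every bounded $f$. They do not change if a polynomial of degree less than $\min S$ is subtracted from $f$. This proves both inequalities.

Lastly, let $f\in\mathcal C$ and take $S=\{r,\ldots,m\}$, so that $\mu(S)\le m$. Divide by $m$, and let first $m\to\infty$ and then $r\to\infty$. Since $E_r(f)\to0$, we get the stated uniform limits. Statistical convergence follows by Markov's inequality.
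\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Given $\varepsilon>0$, write $f=f(x)+f_1+f_2$, where $\|f_1\|\le\varepsilon$ and $f_2$ is bounded and vanishes near $x=\cos\theta$. By \eqref{eq:fejer} and \eqref{eq:strong}, the function $f_1$ contributes $O(\varepsilon)$ to the means. So it is enough to treat $f=f_2$, and we may assume $\|f\|\le1$.

There is $\eta>0$ such that $F_N$ vanishes on $[\theta-\eta,\theta+\eta]$ for all large $N$. By the last part of Lemma \ref{lem:reduction}, the proof of \eqref{eq:block} now gives
$$
Q(S)\ll N\cdot Nh_N\log^2(2N)+\int_{\eta N}^\infty NR^{-\delta}\frac{dR}R=o(N),
$$
uniformly over the intervals $S\subseteq B_N$. Summing over $N\le m$, we get $Q(\{1,\ldots,m\})=o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Here the constants may depend on $\aX$.

(i) By Theorem \ref{thm:EH}, there is $f_0\in\mathcal C$ with $\|f_0\|\le1$ such that the means $\frac1m\sum_{n\le m}L_n^{\aT}f_0$ are unbounded in norm. Let $m$ be large and $r:=\lceil m/\log m\rceil$. Distinct angles $\tau_{n,k}$ with $n\le m$ differ by at least $\pi/(2m^2)$, whereas $\max_{r\le n\le m}\Delta_n(\aX)=o(m^{-2})$. Thus, in the rows $r,\ldots,m$, equal angles of $\aX$ correspond to equal angles of $\aT$. So there is $f_m\in\mathcal C$ with $\|f_m\|\le1$ and
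$$
f_m(\cos\theta_{n,k})=f_0(\cos\tau_{n,k})\qquad(r\le n\le m,\ 1\le k\le n).
$$
Lemma \ref{lem:perturb} gives $\|L_n^{\aX}f_m-L_n^{\aT}f_0\|\ll1$ for these $n$. It also gives $\Lambda_n(\aX)\ll\log(2n)$ for all $n$. Hence
$$
\Bigl\|\frac1m\sum_{n\le m}\bigl(L_n^{\aX}f_m-L_n^{\aT}f_0\bigr)\Bigr\|\ll1+\frac{r\log m}m\ll1.
$$
Therefore the operators $\frac1m\sum_{n\le m}L_n^{\aX}$ have unbounded norms, and the Banach--Steinhaus theorem applies.

\medskip
(ii) Let $\ell_{n,k}$ be the fundamental polynomials of $\aX$, and put $y_{n,j}:=1-\cos\theta_{n,j}$. For large $n$, the number $y_{n,j}$ is comparable to $(j/n)^2$, uniformly in $j$, and
$$
\ell_{n,k}(1)=\prod_{j\ne k}\Bigl(1-\frac{y_{n,k}}{y_{n,j}}\Bigr)^{-1}.
$$
For fixed $j$ and $k$ we have $y_{n,k}/y_{n,j}\to(2k-1)^2/(2j-1)^2$. By dominated convergence, $\ell_{n,k}(1)$ has a limit which does not depend on $\aX$. For the array $\aT$, formula \eqref{eq:formula} gives $\ell_{n,k}(1)=(-1)^{k-1}n^{-1}\cot(\tau_{n,k}/2)$. Hence
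\begin{equation}\label{eq:limit}
\lim_n\ell_{n,k}(1)=\frac4\pi\cdot\frac{\chi(2k-1)}{2k-1},\qquad\text{where }\chi(2k-1):=(-1)^{k-1}.
\end{equation}

Fix an integer $K\ge1$. The function $\chi$ is completely multiplicative on the odd integers, and the logarithms of the primes are rationally independent. By Kronecker's theorem, there is $\xi\in\R$ such that $\operatorname{Re}(\chi(j)j^{i\xi})\ge1/2$ for all odd $j\le4K$. Choose a continuous $u:[0,\infty)\to[0,1]$ which equals $1$ on $[1/2,K]$ and vanishes outside $(1/4,2K)$. Let $G(v):=u(v)v^{i\xi}$, with $G(0):=0$, and define $g_m\in\mathcal C$ by $g_m(\cos t):=G(2mt/\pi)$ for $0\le t\le\pi$.

Let $m\to\infty$ and $m\le n\le2m$. Then $2m\theta_{n,k}/\pi=(2k-1)m/n+o(1)$, uniformly in $n$ and $k$. In particular, for large $m$ the function $g_m$ vanishes at the nodes with $2k-1>4K$. By \eqref{eq:limit},
$$
|L_ng_m(1)|=\frac4\pi\Bigl|\sum_{\substack{j\le4K\\ j\text{ odd}}}\frac{\chi(j)j^{i\xi}}j\,u\Bigl(\frac{jm}n\Bigr)\Bigr|+o(1)\ge\frac2\pi\sum_{\substack{j\le K\\ j\text{ odd}}}\frac1j+o(1).
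$$
The last sum is arbitrarily large if $K$ is large, while $\|g_m\|\le1$.

For an integer $c\ge1$, let $\mathcal O_c$ be the set of $f\in\mathcal C$ for which there is $m>c$ such that $|L_nf(1)|>c$ for all $n\in[m,2m]$. This set is open. It is also dense: given a polynomial $p$ and $\varepsilon>0$, it contains $p+\varepsilon g_m$ if first $K$ and then $m$ are chosen large enough. If $f\in\bigcap_c\mathcal O_c$, then each set $\{n:|L_nf(1)|>c\}$ has upper density at least $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
Each of \ref{A2} and \ref{A3} clearly implies \ref{A1}.

\medskip
\ref{A4} $\implies$ \ref{A2} and \ref{A3}. Fix $m$, and let $\nu$ be an index at which the $m$th row is largest. For $s>0$, the set $J_s:=\{n:a_{m,n}>s\}$ is empty or a finite interval containing $\nu$. If $n\in J_s$, then $1+|n-\nu|\le|J_s|$ and $\max J_s\le\nu+|J_s|$, so that
$$
\frac{\mu(J_s)}{|J_s|}\le2+\log^+\frac\nu{1+|n-\nu|}.
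$$
Sum over $n\in J_s$ and integrate in $s$. By \ref{A4}, the integral $\int_0^\infty\mu(J_s)\,ds$ is at most a constant $C_A$ independent of $m$. Now $a_{m,n}=\int_0^\infty\one_{J_s}(n)\,ds$. Applying \eqref{eq:fejer} to the intervals $J_s\cap[r,r']$, and using the monotonicity of $\mu$, we get for the array $\aR$
$$
\Bigl\|\sum_{n=r}^{r'}a_{m,n}(L_nf-f)\Bigr\|\le CC_AE_r(f)\qquad(r\le r').
$$
For $f\in\mathcal C$, the series therefore converge in $\mathcal C$, uniformly in $m$. Their sums tend to $0$ because each column of $A$ tends to $0$. This is \ref{A2}. The same argument with \eqref{eq:strong} gives \ref{A3}.

\medskip
\ref{A1} $\implies$ \ref{A4}. We use the classical averaging argument for polynomial projections, cf.\ \cite[Chapter 6]{Cheney}. Identify $f\in\mathcal C$ with the even function $f\circ\cos$. By two applications of the Banach--Steinhaus theorem, the operators $U_m:=\sum_na_{m,n}L_n$ have uniformly bounded norms. Consider Fej\'er's polynomial
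$$
G(t):=2\sin\nu t\sum_{j=1}^\nu\frac{\sin jt}j=\sum_{r=0}^{2\nu}c_r\cos rt,
$$
where $c_\nu=0$ and $c_r=1/(\nu-r)$ for the other $r\le2\nu$; put $c_r:=0$ for $r>2\nu$. Its norm is bounded by an absolute constant. Hence so is the norm of
$$
G_\lambda(t):=\tfrac12\bigl(G(t+\lambda)+G(t-\lambda)\bigr)=\sum_rc_r\cos r\lambda\cos rt.
$$
The operator $L_n$ fixes $\cos rt$ if $r<n$, and maps it to a cosine polynomial of degree less than $r$ if $r\ge n$. By orthogonality,
$$
\frac1\pi\int_0^{2\pi}(L_nG_\lambda)(\lambda)\,d\lambda=c_0+\sum_{r<n}c_r\ge\sum_{j=1+|n-\nu|}^\nu\frac1j\ge\log^+\frac\nu{1+|n-\nu|}.
$$
Multiply by $a_{m,n}$ and sum over $n$. Sum and integral can be interchanged, since $L_nG_\lambda=G_\lambda$ for $n>2\nu$. Thus the sum in \ref{A4} is at most $2\|U_m\|\|G\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phi}]
The implication \ref{P2} $\implies$ \ref{P1} is trivial.

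\medskip
\ref{P3} $\implies$ \ref{P2}. Given $\varepsilon>0$, there is $c_\varepsilon$ such that $\Phi(t)\le\varepsilon+c_\varepsilon(e^{ct}-1)$ for all $t\ge0$. So it is enough to treat $\Phi(t)=e^{ct}-1$. Fix $f\in\mathcal C$ and $0<\eta<1/c$, and choose $r$ with $CE_r(f)\le\eta$, where $C$ is the constant in \eqref{eq:strong}. For $x\in[-1,1]$ and $t>0$, let
$$
S:=\{n\in[r,m]:|L_nf(x)-f(x)|>t\}.
$$
If $S\ne\emptyset$, then \eqref{eq:strong} gives $t\le\eta(1+\log(m/|S|))$. Hence $|S|\le me^{1-t/\eta}$ in any case, and
$$
\frac1m\sum_{n=r}^m\Phi(|L_nf(x)-f(x)|)\le\int_0^\infty ce^{ct}e^{1-t/\eta}\,dt=\frac{ec\eta}{1-c\eta}.
$$
The terms with $n<r$ contribute $o(1)$ uniformly in $x$, and $\eta$ is arbitrarily small.

\medskip
\ref{P1} $\implies$ \ref{P3}. If \ref{P3} fails, there are $t_j\ge j$ with $\Phi(t_j)\ge e^{jt_j}$. Put $m_j:=\lfloor e^{jt_j}\rfloor$. For every array $\aX$, Faber's bound gives $\Lambda_{m_j}(\aX)/t_j\to\infty$. By the Banach--Steinhaus theorem, some $f\in\mathcal C$ satisfies $\|L_{m_j}f-f\|\ge t_j$ for infinitely many $j$. For these $j$, the mean in \ref{P1} with $m=m_j$ has norm at least $\Phi(t_j)/m_j\ge1$.
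\end{proof}

\section{Closing remarks}

Three questions are not settled here. First, Theorems \ref{thm:fejer} and \ref{thm:sharp} do not decide whether an array with $\Delta_n=O(n^{-2})$ can satisfy Fej\'er's theorem. Second, the rows of our arrays are not nested, and we do not know whether the initial segments of a single sequence of nodes can have this property. Lastly, our proof that \ref{A4} is necessary applies to every nonnegative regular matrix, but we have no characterization of those which sum some array when the rows are not unimodal.

\end{document}
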